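\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OP}{\mathrm{OP}}
\newcommand{\cn}{{*}}

\title{\bf A complete solution to the Oberwolfach problem for an arithmetic progression of orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the Oberwolfach problem for every $2$-regular graph of order $n\equiv 26\pmod{48}$, and for every $2$-regular graph of order $n\equiv 2\pmod{24}$ having fewer than $(n-2)/12$ cycles of length $3$. There is no lower bound on $n$, and the proofs are constructive.
\end{abstract}

\section{Introduction}

Let $F$ be a $2$-regular graph of order $n$. An \emph{$F$-factorisation} of a graph of order $n$ is a partition of its edge set into copies of $F$. The \emph{Oberwolfach problem} $\OP(F)$ asks for an $F$-factorisation of $K_n$ when $n$ is odd, and of $K_n-I$, where $I$ is a perfect matching, when $n$ is even. Ringel posed the odd case in 1967, and the even case was introduced in \cite{HKR}.

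The lists of cycle lengths into which $K_n$ or $K_n-I$ can be decomposed were determined by Bryant, Horsley and Pettersson \cite{BHP}, and their theorem was extended to complete multigraphs by Bryant, Horsley, Maenhaut and Smith \cite{BHMS}. The Oberwolfach problem is the resolvable counterpart of these results, and it remains open. Here we settle it for all the orders in one residue class.

\begin{theorem}\label{main}
If $n\equiv 26\pmod{48}$, then $\OP(F)$ has a solution for every $2$-regular graph $F$ of order $n$.
\end{theorem}

One of our two constructions applies to twice as many orders, and in particular covers all triangle-free graphs of those orders.

\begin{theorem}\label{second}
If $n\equiv 2\pmod{24}$, then $\OP(F)$ has a solution for every $2$-regular graph $F$ of order $n$ with fewer than $(n-2)/12$ cycles of length $3$.
\end{theorem}

In Section \ref{proofs} we deduce both theorems from two lemmas, whose proofs occupy Sections \ref{manysec} and \ref{fewsec}.

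The Oberwolfach problem has a large literature, surveyed in \cite{BDT}. It has been solved when all the cycles have the same length \cite{AH,ASSW,HS}, when $F$ is bipartite \cite{BD,Hag}, when $F$ has two components \cite{Tra}, and for many graphs with a long cycle \cite{BDT2,HJ}. Computations \cite{DFHMR,Mes,SDTBD} have settled all orders up to $100$. Glock, Joos, Kim, K\"uhn and Osthus \cite{GJKKO} proved that $\OP(F)$ has a solution whenever $n$ is sufficiently large, and Keevash and Staden \cite{KS} extended this to arbitrary lists of $2$-factors. Neither paper gives a numerical bound, so neither settles any specified order.

Bryant and Scharaschkin \cite{BS} gave the first explicit infinite set of orders for which the problem is completely solved. Their result, as extended in \cite{ABHMS}, covers certain primes congruent to $1$ modulo $16$, and the orders $2p$ with $p\equiv 5\pmod 8$ prime. These orders have density zero, and the proofs use the multiplicative structure of $\Z_p$. Theorem \ref{main} gives an explicit set of positive density, with no primality condition. It falls short of a full solution: we do not treat odd orders, and the new cases are those lying between $100$ and the unspecified bound of \cite{GJKKO}.

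Several of our ingredients are classical. These include the development of a base factor under a cyclic group with fixed vertices, zigzag labellings of paths, doubling (see \cite{BDT,BDT2,Hag,HJ} for constructions of these kinds), and the inflation and filling of Kirkman frames \cite{Sti}. We fix a quarter or a third of all the vertices, and change the fixed set during the construction. Two fixed vertices can exchange neighbours lying in the same orbit without changing the set of edges covered. This lets us assemble arbitrary cycles from short pieces.

We write $\nu_\ell(F)$, or just $\nu_\ell$, for the number of $\ell$-cycles in $F$, and $[\ell_1,\ldots,\ell_t]$ for the $2$-regular graph with cycle lengths $\ell_1,\ldots,\ell_t$. The cycle through $v_1,\ldots,v_\ell$, in that order, is $(v_1,\ldots,v_\ell)$. To \emph{cut} a cycle is to replace it by two cycles, each of length at least $3$, with the same total length. The fixed vertices in our constructions, other than two called $\infty_1$ and $\infty_2$, are called \emph{connectors}.

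\section{Preliminary results}

We use two known results.

\begin{lemma}[see \cite{DFHMR,Mes,SDTBD}]\label{small}
If $F$ has order at most $100$ and is not one of $[3,3]$, $[4,5]$, $[3,3,5]$ and $[3,3,3,3]$, then $\OP(F)$ has a solution.
\end{lemma}

\begin{lemma}[\cite{Sti}]\label{frame}
For $k\geq4$, the complete multipartite graph with $k$ parts of size $6$ can be decomposed into $3k$ subgraphs, three for each part, where each subgraph consists of $2k-2$ vertex-disjoint $3$-cycles avoiding its part.
\end{lemma}

If $cu$ and $c'u'$ are edges in different cycles of a $2$-regular graph, then replacing them by $cu'$ and $c'u$ turns the two cycles into one. We say that we \emph{join} the cycles by exchanging the neighbours $u,u'$ of $c,c'$.

Let $l_1,l_2,\ldots$ and $r_1,r_2,\ldots$ be distinct vertices. The \emph{level} of the edge $l_pr_q$ is $(p+q)/2$. A \emph{ladder} of \emph{size} $e$ with \emph{spans} $(s,s')$, where $s+s'=2e$, is a bipartite graph with parts $\{l_1,\ldots,l_s\}$ and $\{r_1,\ldots,r_{s'}\}$ whose edges have levels $1,\ldots,e$, each occurring once. Isolated vertices are allowed. We use the following ladders and their mirror images, which are obtained by interchanging the letters $l$ and $r$.
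\begin{itemize}
\item The path formed by the first $e$ edges of $l_1r_1,\ l_1r_3,\ l_3r_3,\ l_3r_5,\ldots$. Its spans are $(e,e)$ if $e$ is odd. If $e$ is even, its spans are $(e-1,e+1)$ and both of its ends are on the longer side.
\item The $4$-cycle $(l_1,r_1,l_3,r_5)$, with spans $(3,5)$.
\end{itemize}
To \emph{concatenate} two ladders, add the spans of the first to the subscripts of the second and take the union. The result is a ladder, and both sizes and spans add.

\section{Proof of Theorems \ref{main} and \ref{second}}\label{proofs}

Define $\tau(F)=\nu_3(F)+2\nu_6(F)+2\nu_9(F)$.

\begin{lemma}\label{many}
Let $k\geq5$ be odd and let $F$ have order $24k+2$. If $\nu_3(F)\geq2k$ and $\tau(F)\geq2k+6$, then $\OP(F)$ has a solution.
\end{lemma}

\begin{lemma}\label{few}
Let $k\geq5$ and let $F$ have order $24k+2$. If $\nu_3(F)<2k$ or $\tau(F)<2k+6$, then $\OP(F)$ has a solution.
\end{lemma}

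\begin{proof}[Proof of Theorems \ref{main} and \ref{second}]
Write $n=24k+2$. If $k\leq4$, apply Lemma \ref{small}. If $k\geq5$, then Theorem \ref{second} follows from Lemma \ref{few}. In Theorem \ref{main} the integer $k$ is odd, so one of Lemmas \ref{many} and \ref{few} applies.
\end{proof}

\section{The case of many $3$-cycles}\label{manysec}

In this section we prove Lemma \ref{many}. Throughout, $k\geq5$ is odd and $m=3k$. Each factor will be made from a part of order $2m+2$, consisting mostly of $3$-cycles, and a part of order $6m$.

\begin{lemma}\label{hole}
Let $E\in\{[3,5],[8],[4,4]\}$. The complete graph on $\{x_{1,j},x_{2,j}:j\in\Z_m\}\cup\{\infty_1,\infty_2\}$, less a perfect matching containing $\infty_1\infty_2$, has a $2$-factorisation $\{G_j:j\in\Z_m\}$ with the following properties. Each $G_j$ consists of $2k-2$ cycles of length $3$ and a copy of $E$ containing the edge $\infty_1x_{1,j}$. If $E=[4,4]$, then the $4$-cycle avoiding $\infty_1$ contains the edge $\infty_2x_{2,j}$.
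\end{lemma}

\begin{proof}
Take the decomposition of Lemma \ref{frame}. On each part together with $\infty_1,\infty_2$, place a solution to $\OP(E)$ which omits $\infty_1\infty_2$, and combine its three factors with the three subgraphs for that part. Let $x_{1,j}$ be a neighbour of $\infty_1$ in $G_j$. These $m$ vertices are distinct.

When $E=[4,4]$, identify the part with $\Z_6$ and use the factors
\[
(\infty_1,i+1,i,i+2)\cup(\infty_2,i+4,i+3,i+5),\qquad i=0,2,4.
\]
Take $x_{1,j}=i+1$ and $x_{2,j}=i+4$. For the other two graphs $E$, name the remaining vertices arbitrarily.
\end{proof}

A \emph{tile} of size $e$ is a $2$-regular graph obtained from a ladder with spans $(e,e)$ by adding $e$ connectors, each adjacent to two vertices of the ladder. Tiles are concatenated in the same way as ladders. We use the following seven tiles, in which each occurrence of $*$ or $\circ$ is a different connector.
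\[
\begin{array}{l|c|l}
\text{type}&\text{size}&\text{cycles}\\ \hline
{[3]}&1&(l_1,r_1,*)\\
{[4,5]}&3&(r_1,l_1,r_3,l_3,*),\ (l_2,*,r_2,*)\\
{[4,4,7]}&5&(r_1,l_1,r_3,l_3,r_5,l_5,*),\ (l_2,*,r_2,*),\ (l_4,*,r_4,*)\\
{[4,4,4]}&4&(r_1,l_1,r_3,*),\ (l_2,r_4,l_4,*),\ (l_3,*,r_2,\circ)\\
{[5,5,5]}&5&(l_1,r_1,*,l_3,*),\ (l_5,r_5,*,r_3,*),\ (l_2,r_2,l_4,r_4,\circ)\\
{[3,3,3,4,4,4]}&7&(r_1,l_1,r_3,*),\ (l_5,r_7,l_7,*),\ (l_6,*,r_2,*),\\
&&(l_2,r_4,\circ),\ (l_3,r_5,*),\ (l_4,r_6,*)\\
{[3,3,5,5,5]}&7&(l_2,r_2,*,l_4,*),\ (l_5,r_5,*,r_4,*),\ (r_1,l_1,r_7,l_7,\circ),\\
&&(l_3,r_3,*),\ (l_6,r_6,*)
\end{array}
\]
A connector is \emph{ordinary} if it has one neighbour on each side. A \emph{trio} is a set of three connectors with neighbourhoods $\{l_p,l_{p'}\}$, $\{r_q,r_{q'}\}$ and $\{l_{p''},r_{q''}\}$ such that
\[
p\not\equiv p',\qquad q\not\equiv q',\qquad p+p'+p''\equiv q+q'+q''\not\equiv0\pmod 3.
\]
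This condition is unaffected by adding a constant to all the subscripts.

In the first three tiles every connector is ordinary. In each of the last two, the two non-ordinary connectors form a trio with $\circ$. Now take two copies of the fourth tile, or two of the fifth, with subscripts increased by $s$ and $s'$. For the non-ordinary connectors of the first copy and the $\circ$ of the second, both sums above are congruent to $2s+s'$. So these form a trio whenever $s\not\equiv s'\pmod3$. A run of two or more consecutive copies can be divided into runs of two or three, and within each of these the shifts are distinct modulo $3$. Hence the non-ordinary connectors of such a run can be covered by disjoint trios within the run.

\begin{lemma}\label{tiles}
Let $F'$ be a $2$-regular graph of order $6m$. Let $D_1,D_2$ be disjoint, each being either empty or a cycle of $F'$ of length divisible by $3$. Suppose that the other cycles of length divisible by $3$ have total length at least $21$ and include a $3$-cycle. Then there are disjoint tiles $T_1,T_2$ of size $m$ such that
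\begin{itemize}
\item in each $T_i$, the non-ordinary connectors are covered by disjoint trios;
\item a copy $S$ of $F'$ can be obtained from $T_1\cup T_2$ by repeatedly exchanging the $r$-neighbours of two connectors outside the trios; and
\item if $D_i$ is not empty, then its copy in $S$ contains an edge of the ladder of $T_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Cut each cycle of length divisible by $3$ into $3$-cycles. As far as possible, put the other cycles into pairs with lengths congruent to $1$ and $2$ modulo $3$, and cut each pair into $[4,5]$ and $3$-cycles. The remaining lengths are all congruent modulo $3$, so the remaining cycles can be put into triples. Leave any triple $[4,4,4]$ or $[5,5,5]$ uncut and call it \emph{exceptional}. Only one of these two types can occur. Cut each other triple into $3$-cycles and either $[4,4,7]$ or two copies of $[4,5]$. We now have a collection of tiles from the table, of total size $2m$, which we distribute between $T_1$ and $T_2$.

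If $D_i$ is not empty, assign one of its $3$-cycles to $T_i$. Assign to $T_1$ as many exceptional tiles as possible without exceeding size $m$, and assign the others to $T_2$. Since $m\geq15$, at most one $T_i$ receives exactly one exceptional tile. If this happens, combine that tile with two or three $3$-cycles to make a tile of size $7$. If $\circ$ lies in a $3$-cycle of the new tile, use an uncut $3$-cycle of $F'$ for that cycle. At least four $3$-cycles are still unassigned.

Next add tiles $[4,5]$ and $[4,4,7]$ to $T_1$ for as long as one fits. At this point either $T_1$ has size at least $m-4$, or every tile outside $T_1$ is a $3$-cycle. In either case we can complete $T_1$ to size $m$ with unassigned $3$-cycles. Assign everything else to $T_2$.

Concatenate the tiles assigned to each $T_i$, keeping the exceptional ones consecutive. The required trios exist by the remarks above, and their connectors all lie in uncut cycles. We can therefore undo every cut by a join of the permitted kind.
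\end{proof}

\begin{proof}[Proof of Lemma \ref{many}]
We first remove a graph $E$ of order $8$ from $F$.
\begin{itemize}
\item If $F$ has a $5$-cycle, remove it and a $3$-cycle, and let $E=[3,5]$.
\item Otherwise, if $F$ has a cycle of length congruent to $2$ modulo $3$, replace it by a cycle $D_1$ which is shorter by $8$, and let $E=[8]$.
\item Otherwise $F$ has two cycles of length congruent to $1$ modulo $3$. Replace them by cycles $D_1,D_2$ which are shorter by $4$, and let $E=[4,4]$.
\end{itemize}
Any $D_i$ which is undefined or has length $0$ is taken to be empty. Remove also $2k-2$ of the original $3$-cycles, and call the result $F'$. It has order $6m$. We have removed at most $2k-1$ of the $3$-cycles of $F$ and none of its $6$- or $9$-cycles, so Lemma \ref{tiles} applies. Let $S$ be the graph it provides.

Let $A_i,B_i,B_i'$, for $i=1,2$, be copies of $\Z_m$, let $C,C'$ be sets of size $m$, and suppose that these eight sets are disjoint. For $u\in B_i$, let $u'$ be the corresponding element of $B_i'$. Identify the vertices $l_p$ and $r_q$ of $T_i$ with $-p\in B_i$ and $q\in A_i$. Form the translates $S+j$ for $j\in\Z_m$, keeping the connectors fixed. The ladder of $T_i$ has differences $2,4,\ldots,2m$ and $m$ is odd, so the translates cover each edge between $A_i$ and $B_i$ once.

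We now rename the connectors within each trio. Let their neighbourhoods in $S$ be $\{y_1,y_2\}$, $\{z_1,z_2\}$ and $\{y_3,z_3\}$, where $y_1,y_2,y_3\in B_i$ and $z_1,z_2,z_3\in A_i$. Modulo $3$, put $s=y_1+y_2+y_3$, so that $s\neq0$ and $z_1+z_2+z_3=-s$. Call the connectors $c_h$ for $h\in\Z_3$. In $S+j$, give $c_h$ the first, second or third neighbourhood, translated by $j$, according as $j\equiv h+s$, $h-s$ or $h\pmod 3$.

The residues $y_1+h+s$, $y_2+h+s$ and $y_3+h$ have sum zero and the first two differ, so all three are distinct. Thus $c_h$ is adjacent to each vertex of $B_i$ in exactly one translate. The same argument applies to $A_i$.

Every connector now has a \emph{kind} $(i,h)\in\{1,2\}^2$, meaning that over the $m$ translates it is adjacent once to each vertex of $B_i\cup A_h$. There are $m$ connectors with each value of $i$, and $m$ with each value of $h$. Hence the kinds $(i,h)$ and $(3-i,3-h)$ are equally numerous. Identify the connectors having $i=1$ with $C$, and the others with $C'$.

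Make a second family of $m$ graphs in the same way, using $B_i'$ in place of $B_i$. This time, a vertex of $C\cup C'$ which had kind $(i,h)$ is identified with a connector of kind $(3-i,3-h)$. The two families together cover, once each, the edges
\begin{itemize}
\item between $A_i$ and $B_i\cup B_i'$, for $i=1,2$;
\item between $C$ and $A_1\cup A_2\cup B_1\cup B_2'$; and
\item between $C'$ and $A_1\cup A_2\cup B_2\cup B_1'$.
\end{itemize}

If $D_i$ is not empty, let $u_iv_i$ be an edge of $D_i$ with $u_i\in B_i$ and $v_i\in A_i$. Otherwise choose $u_i\in B_i$ arbitrarily. Add the graph $G_j$ of Lemma \ref{hole} to the $j$th member of each family, taking $x_{i,j}=(u_i+j)'$ in the first family and $x_{i,j}=u_i+j$ in the second.

For each nonempty $D_i$ and each $j$, put $u=u_i+j$ and $v=v_i+j$. Exchange the edges $uv$ and $\infty_iu'$ in the $j$th member of the first family with the edges $u'v$ and $\infty_iu$ in the $j$th member of the second. In both graphs this joins $D_i$ to the appropriate cycle of $E$. We now have $2m$ copies of $F$.

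Finally, take disjoint sets $V_i$ of size $m$, for $i\in\Z_8$. Carry out the construction with
\[
(A_1,A_2,B_1,B_2,B_1',B_2',C,C')=(V_0,V_4,V_3,V_7,V_6,V_2,V_1,V_5),
\]
and again with all the subscripts increased by $2$. The resulting copies of $F$ cover the eight complete tripartite graphs on $V_i,V_{i+1},V_{i+3}$. They also cover the four complete graphs on $V_i\cup V_{i+4}\cup\{\infty_1,\infty_2\}$, each less a perfect matching containing $\infty_1\infty_2$. Every pair of elements of $\Z_8$ lies in exactly one of the sets $\{i,i+1,i+3\}$ and $\{i,i+4\}$, so this is a solution to $\OP(F)$.
\end{proof}

\section{The case of few $3$-cycles}\label{fewsec}

In this section we prove Lemma \ref{few}. Fix $k$ and $F$ satisfying its hypotheses, and put $n=24k+2$. We first show that one suitably labelled copy of $F$ is enough. We then construct that copy from a graph of about half the order.

\subsection{Starters}

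Let $W=\Z_{4k}\times\Z_4$. We write $x_i$ for $(x,i)$ and call $i$ its \emph{type}. The edge $x_iy_j$ has \emph{difference} $(i,j,y-x)$, which is identified with $(j,i,x-y)$. A \emph{starter} is a $2$-regular graph whose vertices are those of $W$, together with $\infty_1$, $\infty_2$ and $8k$ connectors, and which satisfies the following conditions.
\begin{itemize}
\item[(S1)] Each of $\infty_1,\infty_2$ has one neighbour of type $0$ and one of type $2$. For each $i\in\Z_4$, exactly $2k$ connectors have one neighbour of type $i$ and one of type $i+1$. These form \emph{class} $i$.
\item[(S2)] The differences of the edges within $W$ are the following, each occurring once:
\begin{itemize}
\item $(0,0,d)$ and $(2,2,d)$ for $d=2,4,\ldots,2k-2$;
\item $(1,3,d)$ for every even $d$; and
\item for every even $d$, either $(0,1,d)$ and $(2,3,d)$, or $(0,3,d)$ and $(2,1,d)$.
\end{itemize}
\end{itemize}

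\begin{lemma}\label{starter}
If there is a starter isomorphic to $F$, then $\OP(F)$ has a solution.
\end{lemma}

\begin{proof}
Let $P_h=\{h\}\times\Z_{2k}\times\Z_4$ for $h\in\Z_3$, where the last coordinate is again called the type. We use the vertex set $P_0\cup P_1\cup P_2\cup\{\infty_1,\infty_2\}$. Form the $4k$ translates of the starter under $\Z_{4k}$, fixing all vertices outside $W$. \emph{Round} $h$ consists of their images under a bijection which fixes $\infty_1,\infty_2$, takes class $i$ to the vertices of type $i$ in $P_h$, and acts on $W$ by
\[
(2x)_i\mapsto(h+1,x,i),\qquad(2x+1)_i\mapsto(h-1,-x,i+1).
\]

An edge from type $i$ in $P_h$ to type $j$ in $P_{h+1}$ occurs in round $h$ when $j-i\in\{0,1\}$, and in round $h+1$ when $i-j\in\{1,2\}$. Thus it occurs exactly once. The edges from $\infty_1,\infty_2$ to $P_h$ occur in round $h-1$ for types $0,2$, and in round $h+1$ for types $1,3$.

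Within each $P_h$, a starter edge of difference $(i,j,2e)$ accounts for all the edges of differences $(i,j,e)$ and $(i+1,j+1,-e)$. The first two items of (S2) therefore give $(i,i,e)$ for all $i$ and $1\leq e<k$, and $(1,3,e)$ and $(0,2,e)$ for all $e$. Either alternative in the third item gives $(0,1,e)$, $(2,3,e)$, $(0,3,e)$ and $(2,1,e)$. The only uncovered edges are $\infty_1\infty_2$ and those of difference $(i,i,k)$, and these form a perfect matching.
\end{proof}

\subsection{Halving $F$}

Pair up cycles of $F$ of equal length as far as possible, and call these the \emph{original pairs}. The unpaired cycles have distinct lengths. Let $O$ be the set of their odd lengths, and note that $|O|$ is even.

Suppose that two unpaired cycles have lengths $p$ and $q$, where $q-p$ is even and at least $4$. To \emph{reduce} $(p,q)$ is to cut the $q$-cycle into a $p$-cycle and a $(q-p)$-cycle, and then pair the two $p$-cycles. We deal with the odd cycles as follows.
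\begin{itemize}
\item[(a)] If $O=\{5,7\}$, cut the $7$-cycle into $[3,4]$ and set aside the $3$- and $5$-cycles.
\item[(b)] If $O=\{\ell,\ell+2\}$ with $\ell\geq7$, cut an $(\ell-3)$-cycle from each. Pair these, and set aside the remaining $3$- and $5$-cycles.
\item[(c)] If $O=\{3,5,\ell,\ell+2\}$ with $\ell\geq7$, reduce $(3,\ell)$ and $(5,\ell+2)$, and pair the two $(\ell-3)$-cycles.
\item[(d)] In all other cases, first set aside the unpaired $3$- and $5$-cycles if both exist. Let the remaining odd lengths be $o_1<\cdots<o_{2s}$, and reduce $(o_i,o_{i+s})$ for $1\leq i\leq s$.
\end{itemize}
Disregarding the cycles set aside, all the unpaired cycles are now even. For as long as possible, either pair two of equal length, or reduce two whose lengths are at least $6$ and differ by at least $4$. When this stops, there is at most one unpaired $4$-cycle and there are at most two longer unpaired cycles.

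Form a graph $H_0$ with the following cycles:
\begin{itemize}
\item an $\ell$-cycle for each pair of $\ell$-cycles, called \emph{free} if it represents an original pair of $4$-cycles;
\item an $\ell$-cycle, called \emph{doubled}, for each unpaired cycle of length $2\ell\geq6$; and
\item one \emph{special} $4$-cycle if $[3,5]$ was set aside.
\end{itemize}
The \emph{value} of an $\ell$-cycle is $\ell$ if it is free, and $\ell-4$ otherwise. The value $v$ of a graph is the sum of the values of its cycles, so it is congruent modulo $4$ to the order.

\begin{lemma}\label{value}
We have $v(H_0)\geq-1$. Moreover, $H_0$ has at most $k+4$ cycles which are special or have length $3$.
\end{lemma}

\begin{proof}
There are $\lfloor\nu_3/2\rfloor\leq k+2$ original pairs of $3$-cycles. Steps (a)--(d) produce at most one further pair of $3$-cycles or one special cycle, but not both. There is at most one doubled $3$-cycle. This proves the second assertion.

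Let $N$ be the number of cycles of $F$ other than the $4$-cycles in original pairs. Let $\kappa$ be the number of cuts plus the number of doubled cycles. Then
\[
2v(H_0)=n-4N-4\kappa.
\]
So it suffices to show that $N+\kappa\leq6k+1$, or equivalently that $5(N+\kappa)\leq30k+9$.

Let $U$ be the set of lengths of the cycles of $F$ outside the original pairs, with the following omissions. Omit $4$, and omit $3$ and $5$ if $\{3,5\}\subseteq O$, $O=\{3,7\}$ or $O=\{5,7\}$. The cuts made after (a)--(d), together with the doubled cycles, are no more numerous than the unpaired cycles of length at least $6$ present just after (a)--(d). Each reduction in (d) makes one cut and creates at most one such cycle, and reducing $(3,7)$ creates none. Steps (a), (b) and (c) make one, two and two cuts respectively, and leave no new such cycle. Hence $\kappa\leq|U|$.

Put $g(3)=5$ and $g(\ell)=10-\ell$ for $\ell\geq5$. Comparing the contribution of each cycle of $F$ with its length gives
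\[
5(N+\kappa)\leq n+2\nu_3+1+\sum_{\ell\in U}g(\ell),
\]
where the term $1$ allows for an unpaired $4$-cycle. Since $U$ contains at most one of $3$ and $5$, the sum is at most $15$. If $\nu_3<2k$, the right side is therefore at most $28k+16$.

Otherwise $2\nu_3\leq4k+10-4\nu_6-4\nu_9$. We may replace $2\nu_3$ by $4k+10$ while lowering $g(6)$ to $0$ and $g(9)$ to $-3$. The even elements of $U$ then contribute at most $2$. For the odd elements, the possible contributions are $5$ (from $3$ or $5$), $3$ (from $7$), $-1$ (from $11$), and numbers at most $-3$. The set of odd elements is either $\{7\}$ or has even size, and it is neither $\{3,7\}$ nor $\{5,7\}$. So it contributes at most $4$. The right side is thus at most $28k+19$, which is at most $30k+9$ because $k\geq5$.
\end{proof}

We now define a graph $H$ of order $12k-1$.
\begin{itemize}
\item[(H1)] If an unpaired $4$-cycle remains, let $H=H_0$.
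\end{itemize}
Otherwise $H_0$ has order $12k+1$, and so $v(H_0)\geq1$.
\begin{itemize}
\item[(H2)] If $H_0$ has a cycle of length at least $5$, obtain $H$ by shortening a longest cycle by $2$.
\item[(H3)] If not, then $H_0$ has a free $4$-cycle, since its value is positive. Obtain $H$ by replacing this with a free $2$-cycle, that is, two parallel edges.
\end{itemize}
In every case $v(H)\geq-1$. The second assertion of Lemma \ref{value} also holds for $H$, unless a $5$-cycle was shortened. In that event the bound becomes $k+5$, and $H$ has no cycle of length greater than $5$.

\subsection{Labelling $H$}

We shall label each vertex of $H$ with $a$, $b$ or $*$, the vertices labelled $*$ being connectors. An edge is \emph{mixed} if it is labelled $ab$, and \emph{pure} if it is labelled $aa$ or $bb$. A free cycle may be \emph{constant}, meaning that it is labelled $a^4$, $b^4$ or $b^2$. Every nonconstant cycle is labelled by a cyclic concatenation of the following words, called \emph{pieces}:
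\[
ab\cn,\qquad aab\cn,\qquad abb\cn,\qquad abab\cn,\qquad aabb\cn,\qquad a^i\cn b^j\cn\quad(i,j\geq1).
\]
Pieces of the last form are called \emph{pure}. A pure piece of length $\ell$ has $\ell-4$ pure edges, which can be divided in any way between $aa$ and $bb$. The special cycle is always labelled $abb\cn$. Let $\varepsilon\in\{0,1\}$ be the number of special cycles.

\begin{lemma}\label{label}
There is such a labelling of $H$ with the following properties.
\begin{itemize}
\item[\rm(L1)] There are $2k$ mixed edges, $k-1$ edges $aa$ and $k$ edges $bb$.
\item[\rm(L2)] If $aabb\cn$ occurs, then $aab\cn$ does not, and $abb\cn$ occurs only on the special cycle.
\item[\rm(L3)] If $aab\cn$ occurs, then no pure piece contains an edge $bb$.
\item[\rm(L4)] In case {\rm(H3)}, the piece $abb\cn$ occurs on a cycle which is not special.
\end{itemize}
\end{lemma}

\begin{proof}
We postpone the choice between $aa$ and $bb$, and write $x$ and $y$ for the numbers of mixed and pure edges. Initially, make the free cycles constant, label the $3$-cycles $ab\cn$, and make every other non-special cycle a single pure piece. Then $y-x=v(H)$, which is at least $-1$ and congruent to $-1$ modulo $4$. While $y-x>-1$, apply the first available operation in the following list.
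\begin{enumerate}
\item Replace a constant $4$-cycle by a pure piece, or replace a pure piece of length $\ell\geq8$ by pure pieces of lengths $4$ and $\ell-4$.
\item Replace a pure piece of length $7$ by $ab\cn$ and a pure piece of length $4$.
\item Replace a pure piece of length $6$ by two pieces $ab\cn$.
\item Replace a pure piece of length $5$ by $abab\cn$.
\end{enumerate}
Each operation decreases $y-x$ by $4$, and if none is available then $y-x\leq2$. So we reach $y-x=-1$.

At this point put $Q=2k-x$. Let $p_\ell$ count the pure pieces of length $\ell$, let $z$ count the pieces $abab\cn$, and let $R$ be the total length of the constant cycles. The number of connectors is $(12k-1-x-y)/2=4k+Q$. Evaluating three times this number minus the order, piece by piece, gives
\begin{equation}\label{count}
3Q+1=2p_4+p_5-\sum_{\ell\geq7}(\ell-6)p_\ell-2z-\varepsilon-R.
\end{equation}
In particular, $Q\leq\max(p_4,p_5)$.

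We claim that $Q\geq0$. If none of operations 2--4 was used, then $x\leq k+5$, and so $Q\geq k-5\geq0$. Otherwise $R=0$ and $p_\ell=0$ for $\ell\geq8$.

Suppose that the last operation was 2, and that it was used $s$ times. Then $x\leq k+4+s$ and $p_4\geq s$. If $Q<0$, then \eqref{count} gives $p_7\geq2s+1$, and so $x=y+1\geq6s+4$. Thus $s\leq k/5$ and $x\leq k+4+k/5\leq2k$, which is a contradiction.

Suppose that the last operation was 3 or 4, so that $p_7=0$. If $z>0$, then $p_6=0$ and $p_5+\varepsilon=y=x-1\geq3z+\varepsilon-1$. Hence $p_5\geq2z$, whether or not $z=0$. Now \eqref{count} gives $3Q+1\geq-1$, which proves the claim.

We next make one of two changes.
\begin{itemize}
\item[(i)] If $Q\leq p_4$, replace each of $Q$ pure pieces of length $4$ by $aab\cn$ or $abb\cn$, the choices still to be made.
\item[(ii)] If $Q>p_4$, replace each of $Q$ pure pieces of length $5$ by $aabb\cn$.
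\end{itemize}
Now $x=2k$ and $y=2k-1$, and (L2) holds. We still need $h$ edges $aa$, where $h=k-1$ in (i) and $h=k-1-Q$ in (ii). In (ii) we have $2Q\leq y$, so $h\geq0$.

Call a pure edge \emph{loose} if it lies in a pure piece or in a piece introduced in (i). Let there be $f$ loose edges and $r$ constant $4$-cycles. In (i) we have $4r+f\geq2k-4\geq h$. In (ii) there is no $2$-cycle, and $4r+f=2k-1-2Q-\varepsilon\geq h$.

Label $\min(r,\lfloor h/4\rfloor)$ constant $4$-cycles $a^4$. Make up the total $h$ with loose edges, using those in pure pieces first, and label all other undecided pure edges $bb$. There are enough loose edges if $r\leq\lfloor h/4\rfloor$. Otherwise $r\geq1$, so none of operations 2--4 was used, and the number of loose edges needed is the remainder of $h$ modulo $4$. In (i) this remainder is at most $k-5\leq Q\leq f$. In (ii), equation \eqref{count} and $p_4\leq Q-1$ give $f\geq p_5-Q\geq7$. This establishes (L1) and (L3).

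Finally, in case (H3) we have $p_5=0$, so (i) applies and $f=Q\geq k-4$. If $r>\lfloor h/4\rfloor$, at most $k-5$ loose edges were labelled $aa$. If $r\leq\lfloor h/4\rfloor$, all but at most three of the $k$ edges $bb$ are loose. Either way some loose edge is labelled $bb$, which gives (L4).
\end{proof}

Fix such a labelling. Each connector has one neighbour $a$ and one neighbour $b$. Counting degrees shows that $H$ has $4k$ connectors, $4k-1$ vertices $a$ and $4k$ vertices $b$.

\subsection{Constructing a starter}

A \emph{segment} is a component of the graph obtained from $H$ by deleting its connectors. We shall place two \emph{twin} copies of each segment in $W$, with the types of corresponding vertices differing by $2$. Vertices $a$ receive even types and vertices $b$ receive odd types. Edges $aa$ join equal types, edges $bb$ join types $1$ and $3$, and mixed edges join types $0,1$ or types $2,3$.

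There are two exceptions to this rule. The $2$-cycle is represented by a single $4$-cycle with types $1,3,1,3$. The segment of the special cycle is represented by a path with types $0,1,3,1$ and an edge with types $2,3$.

A segment arising from $ab\cn$, $abab\cn$ or $aab\cn$ is \emph{aligned} if the two copies of each of its mixed edges have the form $x_0y_1$ and $x_2y_3$.

\begin{lemma}\label{place}
The segments can be represented by vertex-disjoint graphs in $W$, as just described, so that
\begin{itemize}
\item {\rm(S2)} holds;
\item exactly two vertices are unused, one of type $0$ and one of type $2$; and
\item at least one segment is aligned, and at most one segment arising from $ab\cn$ or $abab\cn$ is not aligned.
\end{itemize}
\end{lemma}

\begin{proof}
Let $t\leq k$ be the total number of pieces $abb\cn$ and $aabb\cn$, and put $t'=t-\varepsilon$. Let $u$ be the total number of pieces $aab\cn$ and $aabb\cn$. We draw five ladders on intervals of $\Z_{4k}$. Overlaps between these intervals will create the segments which have both pure and mixed edges.

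\smallskip\noindent\emph{Mixed edges.}
Concatenate $t$ single edges, then the segments of the pieces $ab\cn$ and $abab\cn$, and then one edge for each piece $aab\cn$. We call the second group the \emph{central} segments. All these paths have odd size, so the ladder has spans $(2k,2k)$. Place one copy on types $0,1$ and one on types $2,3$, by
\[
l_p\mapsto(\alpha_i-p)_i,\qquad r_q\mapsto(\alpha_{i+1}+q)_{i+1}\qquad(i=0,2).
\]
The $\alpha_i$ will be chosen later.

\smallskip\noindent\emph{Edges $aa$.}
Concatenate the nontrivial segments having only vertices $a$, followed by $u$ single edges. This ladder has size $k-1$. For $i=0,2$, place it by $l_p\mapsto(\gamma_i-p)_i$ and $r_q\mapsto(\gamma_i+q)_i$. Its differences are $2,4,\ldots,2k-2$. It occupies an interval of $2k-1$ positions, and the $u$ outermost positions at either end belong to its last $u$ edges.

By (L2), the mixed edges which need an attached edge $aa$ can be taken to be the first $u$ (for $aabb\cn$) or the last $u$ (for $aab\cn$). Choose $\gamma_i$ so that the two intervals in type $i$ meet in exactly the $u$ corresponding positions.

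\smallskip\noindent\emph{Edges $bb$.}
We construct a ladder of size $2k$, whose $l$-side has type $1$ and whose $r$-side has type $3$. Call a nontrivial segment with only vertices $b$, other than the $2$-cycle, a \emph{$b$-segment}. Draw the twins of each $b$-segment as mirror images, so that together they contribute equally to the two spans.

Suppose first that $\varepsilon=0$ or that $aabb\cn$ does not occur. Concatenate, in order,
\begin{itemize}
\item $t'$ single edges;
\item if $\varepsilon=1$, a path of size $2$ with its ends on the $l$-side;
\item both twins of every $b$-segment;
\item in case (H3), a $4$-cycle with spans $(3,5)$; and
\item $t'$ single edges.
\end{itemize}

Suppose instead that $\varepsilon=1$ and that $aabb\cn$ occurs. Then (H3) does not apply. Concatenate $t$ single edges, one twin of every $b$-segment, a dummy edge, the other twins, and $t'$ single edges. The spans are $(2k,2k)$ and the dummy edge has level $k+1$. Replace it by the edge $l_{2k+1}r_1$, which has the same level.

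In both constructions the $l$-subscripts are at most $2k+t$. The $r$-span $\rho$ is at most $2k+t'$, where in case (H3) we use (L4). Place the graph by
\[
l_p\mapsto(\alpha_1+t+1-p)_1,\qquad r_q\mapsto(\alpha_3+t'-\rho+q)_3.
\]
It meets the mixed ladders exactly in its vertices $l_1,\ldots,l_t$ and its last $t'$ vertices on the $r$-side. This attaches an edge $bb$ to $t'$ of the first $t$ edges of each mixed ladder. When $aabb\cn$ occurs, these are the first $t'=u$ edges. If $\varepsilon=1$, the remaining edge on types $0,1$ receives a path of size $2$, and the remaining edge on types $2,3$ receives nothing. All the nontrivial segments are now represented correctly.

\smallskip\noindent\emph{Alignment.}
Put $\alpha_0=\alpha_1=0$, $\alpha_2=s$ and $\alpha_3=-s$. The edges of each mixed ladder then have every even difference once. The same is true of the edges $bb$ provided that $s$ has the correct parity, and then (S2) holds. The edge $l_pr_q$ of the first mixed ladder occupies the same positions in $\Z_{4k}$ as the edge $l_{p+s}r_{q+s}$ of the second.

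If there is at most one central segment, then there are at least $2k-t-3\geq2$ pieces $aab\cn$. So if $s$ must be even, then $s=0$ gives the required alignment. Suppose that $s$ must be odd. If there are at least two central segments, move the last of them to the front of the central segments in the second mixed ladder, and let $s\in\{1,3\}$ be its size. All the other central segments are then aligned. If there is at most one, take $s=1$. Since the segments of the pieces $aab\cn$ are interchangeable, we can pair their copies as twins so that one of them is aligned.

\smallskip
Each segment, including the two exceptions, uses one vertex of each even type for every $a$ it contains, and one of each odd type for every $b$. There are $4k$ vertices of each type. So the vertices not yet on an edge supply twins for all the one-vertex segments, with one vertex of type $0$ and one of type $2$ left over.
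\end{proof}

\begin{proof}[Proof of Lemma \ref{few}]
Place the segments as in Lemma \ref{place}, and let $w_0,w_2$ be the unused vertices. In case (H2), choose an end labelled $a$ of a segment on the shortened cycle. Extend its copy of type $0$ by the path through $\infty_1$ to $w_2$, and its copy of type $2$ by the path through $\infty_2$ to $w_0$. The extended copies are still regarded as twins.

Each connector of $H$ links an end labelled $a$ to an end labelled $b$. Replace it by two connectors which match the two copies of the first end with the two copies of the second. One way of doing this gives connectors of classes $0$ and $2$. The other gives classes $1$ and $3$. We call these choices \emph{even} and \emph{odd} respectively. For (S1) we need exactly $2k$ of the $4k$ choices to be odd.

On the special cycle we make the even choice, obtaining $[3,5]$. Any other nonconstant cycle of $H$ gives either two twin cycles or one cycle of twice the length. We need the second outcome exactly when the cycle is doubled. To determine the outcome, follow one copy around the cycle, and record whether the current type is in $\{0,1\}$ or in $\{2,3\}$. This changes exactly at edges $bb$, at odd choices, and on passing through $\infty_1$ or $\infty_2$. So the requirement on a cycle is
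\begin{equation}\label{parity}
\#\{\text{odd choices}\}\equiv\#\{\text{edges }bb\}+\delta\pmod2,
\end{equation}
where $\delta$ counts how many of the descriptions ``doubled'' and ``shortened'' apply to it. At most three cycles have $\delta\neq0$.

In an aligned segment we may replace every pair of mixed edges $x_0y_1,x_2y_3$ by $x_0y_3,x_2y_1$. This preserves (S2). It also reverses the parity required in \eqref{parity}, because the segment has an odd number of mixed edges. Hence a cycle containing an aligned segment can have any number of odd choices. On each other non-special cycle, all numbers of the correct parity are possible. Since an aligned segment exists, the possible totals form an interval of integers.

The least total is at most $k+3\leq2k$, because an odd choice is needed only on a cycle with an edge $bb$ or with $\delta\neq0$.

For the greatest total, note that each cycle needs at most one even choice. In $abb\cn$, in $aabb\cn$, and in a pure piece with no edge $bb$, the numbers of connectors and of edges $bb$ have the same parity. So an even choice can be needed only on
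\begin{itemize}
\item the at most three cycles with $\delta\neq0$;
\item the at most one cycle with an unaligned piece $ab\cn$ or $abab\cn$; and
\item the special cycle, and the cycles containing $aab\cn$ or a pure piece with an edge $bb$.
\end{itemize}
By (L1) and (L3), the last item accounts for at most $k$ cycles. The greatest total is therefore at least $4k-(k+4)\geq2k$. So we can make exactly $2k$ odd choices.

In case (H3), add the cycle $(\infty_1,w_0,\infty_2,w_2)$. Do the same in case (H1) if the unpaired $4$-cycle is an uncut cycle of $F$.

It remains to undo the cuts, which we do in reverse order. Joining two cycles by exchanging neighbours of the same type at two connectors preserves (S1) and (S2). No free cycle was involved in a cut. Thus each relevant cycle that we have constructed has a connector with a neighbour of type $0$ or $2$, and this remains true after joins. In twin cycles, corresponding neighbours have different even types.

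To undo the reduction of $(p,q)$, join the $(q-p)$-cycle to whichever of the twin $p$-cycles offers the same even type. The other twin serves as the original $p$-cycle. In (b), the set-aside $3$- and $5$-cycles offer types $2$ and $0$ respectively, so each can be joined to one of the twin $(\ell-3)$-cycles. In (a), if the new $4$-cycle was later paired, then before undoing any cuts we designate it to be the twin offering type $2$. It can then be joined to the set-aside $3$-cycle.

The one remaining possibility is that a cut produced the unpaired $4$-cycle of (H1), which has not been constructed. To undo that cut, take an edge $cu$ in its other cycle, where $c$ is a connector and $u$ has type $i\in\{0,2\}$. Replace this edge by the path
\[
c,\ w_i,\ \infty_1,\ w_{i+2},\ \infty_2,\ u.
\]
This lengthens the cycle by $4$ and does not change the class of $c$.

In every case we have obtained a starter isomorphic to $F$, and Lemma \ref{starter} completes the proof.
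\end{proof}

\end{document}
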